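\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PEP}{\mathsf{PEP}}
\newcommand{\PEPd}{\PEP_{\mathrm{dir}}}
\newcommand{\PEPpd}{\PEP^{\mathrm{partial}}_{\mathrm{dir}}}
\newcommand{\PEPpcod}{\PEP^{\mathrm{partial}}_{\mathrm{codir}}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\tta}{\mathtt{a}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\hd}[1]{\langle #1\rangle}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\Si}{\mathsf{S}}
\newcommand{\Conv}{\mathsf{Conv}}

\begin{document}

\title{Post Embedding Problems over a Fixed Alphabet}
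\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lower the bound on shortest solutions of the Regular Post Embedding
Problem with partial (co)directness, and prove that the problem is
$\bfF_{\omega^{p-1}}$-complete for every fixed size $p\geq 2$ of the target
alphabet. Deciding whether there are infinitely many solutions is strictly
harder: it is $\bfF_{\omega^{p-1}+1}$-complete.
\end{abstract}

\section{Introduction}

An instance of the \emph{Regular Post Embedding Problem}, or $\PEP$,
consists of two morphisms $u,v:\Sigma^*\to\Gamma^*$ and a regular language
$R\subseteq\Sigma^*$. It asks for a word $\sigma\in R$ with
$u(\sigma)\sub v(\sigma)$, where $x\sub y$ means that $x$ is a scattered
subword of $y$. Chambart and Schnoebelen~\cite{CS07} introduced this problem
and proved it decidable. They also introduced $\PEPd$, where the embedding
must hold for every prefix of $\sigma$. Both problems are complete for the
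fast-growing class $\bfF_{\omega^\omega}$~\cite{CS08a,CS08b,SS11}.

Karandikar and Schnoebelen~\cite{KS15} unified the two problems in $\PEPpd$,
where a second regular language $R'$ selects the prefixes that must satisfy
the embedding. Their main theorem gives every solvable instance a solution
of length at most
\begin{equation}\label{eq-old}
2\,H(n+1,\;K,\;p).
\end{equation}
Here $p=|\Gamma|$, $K$ bounds the length of $u$ on letters, and $n$ is the
product of the sizes of the syntactic monoids of $R$ and $R'$. The number
$H(n+1,K,p)$ is the maximal length of a sequence of words $x_1,x_2,\ldots$
over $\Gamma$ that has $|x_i|\leq iK$ and no increasing subsequence of
length $n+1$.

For fixed $p$, this bound puts the problem in $\bfF_{\omega^{p-1}+1}$. The
best lower bound we know of is due to Karandikar and Schmitz~\cite{KSz13},
who prove $\bfF_{\omega^{p-2}}$-hardness for $p\geq 4$ and record the gap
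between the two bounds.\footnote{The upper bound $\scF_{\omega^{p-1}}$
stated in~\cite{SS11} is not membership in $\bfF_{\omega^{p-1}}$. It refers
to a larger class, closed under composition, and comes from a theorem about
a fixed well-quasi-ordering.}

\medskip
Our main result replaces~\eqref{eq-old}, for every $p\geq2$, with
\begin{equation}\label{eq-new}
2\,H\bigl(2,\;(p+3)\,n^2K,\;p\bigr).
\end{equation}
The first argument of $H$ acts as a number of iterations of
$F_{\omega^{p-1}}$, so making it constant brings the problem down to
$\bfF_{\omega^{p-1}}$. The proof adds two steps to the cutting technique
of~\cite{KS15}. We show that the margins of a shortest solution all avoid
one short subword. We then use this to store the finite-state information
inside the margins.

We also raise the lower bound to meet the new upper bound. Thus $\PEP$,
$\PEPd$ and $\PEPpd$ are \emph{$\bfF_{\omega^{p-1}}$-complete for every
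$p\geq2$}. In particular they are Ackermann-complete over two letters.

Finally we turn to the question whether an instance has infinitely many
solutions, shown decidable in~\cite{CS10,KS15}. Here the iteration cannot be
removed: the question is \emph{$\bfF_{\omega^{p-1}+1}$-complete for every
$p\geq2$}.

\paragraph{Consequences for channel machines.}
$\PEPd$ is an abstract form of reachability in machines with one lossy fifo
channel~\cite{CS07,CS08a}. For such machines with $p\geq2$ messages, we
obtain that reachability is $\bfF_{\omega^{p-1}}$-complete and termination
is $\bfF_{\omega^{p-1}+1}$-complete. The two problems are therefore
separated at every fixed alphabet size, although they have the same
complexity when the alphabet is part of the input. The closest result of
this kind is by Schmitz~\cite{Sch19}, who closed the corresponding gap for
reachability in lossy counter machines with a fixed number of counters. His
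method, antichain factorisation, is not used here.

\paragraph{Outline of the article.}
Sections~\ref{sec-words} and~\ref{sec-bad} fix notation and prepare the
bounds on bad sequences. Section~\ref{sec-short} proves~\eqref{eq-new}.
Section~\ref{sec-rew} builds a rewrite system that serves for both lower
bounds. Section~\ref{sec-hard} applies it to the existence of solutions, and
Section~\ref{sec-count} to their number.

\section{Words, subwords and solutions}\label{sec-words}

\paragraph{Words and subwords.}
Throughout, $p\geq2$ is fixed, $k=p-1$, and
$\Gamma=\{\tta_0,\ldots,\tta_k\}$. We let $Z=\tta_0\tta_1\cdots\tta_k$ and
write $|x|_a$ for the number of occurrences of the letter $a$ in $x$. A word
$x$ \emph{avoids} $y$ if $y\not\sub x$. The following properties are
immediate.

\begin{lem}\label{lem-basic}
For all words $y,z,s,t$ over $\Gamma$:
\begin{description}
\item[(a)] if $yz\sub st$ and $y\not\sub s$, then $z\sub t$;
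\item[(b)] if $yz\sub sz$, then $y\sub s$;
\item[(c)] if $|y|\leq m$, then $y\sub Z^m$.
\end{description}
\end{lem}

\paragraph{Solutions.}
An instance is a tuple $(\Sigma,\Gamma,u,v,R,R')$, with $R$ and $R'$ given
by finite automata. A \emph{solution} for $\PEPpd$ is a word $\sigma\in R$
such that $u(\tau)\sub v(\tau)$ holds for $\tau=\sigma$ and for each prefix
$\tau\in R'$ of $\sigma$. The problems $\PEP$ and $\PEPd$ are the cases
$R'=\varnothing$ and $R'=\Sigma^*$, and solutions for $\PEPd$ are called
\emph{direct}. The problem $\PEPpcod$ uses suffixes instead of prefixes.
Reversing all words exchanges $\PEPpd$ and $\PEPpcod$, and preserves every
parameter used in our length bounds.

We write $\mu(R)$ for the index of the syntactic congruence of $R$. It is at
most exponential in a polynomial of the size of an automaton for $R$.

\section{Fast-growing complexity and bad sequences}\label{sec-bad}

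\paragraph{Complexity classes.}
We follow Schmitz~\cite{Sch16}. For ordinals below $\omega^\omega$, let
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad
F_{\gamma+\omega^{i+1}}(x)=F_{\gamma+\omega^i\cdot(x+1)}(x),
\]
where $\gamma+\omega^{i+1}$ is in Cantor normal form. Each $F_\alpha$ is
strictly increasing, with $F_\alpha(x)>x$. For $\alpha\geq2$, the class
$\scF_\alpha$ consists of the functions computable in time bounded by a
fixed iterate of $F_\alpha$. Each of them is bounded by such an iterate. Let
$\scF_{<\alpha}=\bigcup_{\beta<\alpha}\scF_\beta$. For $\alpha\geq3$, the
class $\bfF_\alpha$ consists of the problems decidable in time
$F_\alpha\circ g$ for some $g\in\scF_{<\alpha}$. Hardness refers to many-one
reductions in $\scF_{<\alpha}$.

\begin{fact}[{\cite[Sections 2, 4 and 5]{Sch16}}]\label{fact-classes}
Let $\alpha\geq3$.
\begin{description}
\item[(a)] For $f,g\in\scF_{<\alpha}$ there is $g'\in\scF_{<\alpha}$ with
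$f\circ F_\alpha\circ g\leq F_\alpha\circ g'$. Moreover, $F_\alpha$ is
computable in time elementary in its value.
\item[(b)] No $\bfF_\alpha$-hard problem is decidable in $\scF_{<\alpha}$.
\item[(c)] Halting is $\bfF_\alpha$-hard for deterministic Minsky machines
$\calM$, started with zero counters, whose sum of counters stays bounded by
$F_\alpha(|\calM|)$.
\end{description}
\end{fact}

A halting machine in (c) runs for a number of steps elementary in
$F_\alpha(|\calM|)$. By (a), we may therefore prove $\bfF_\alpha$-hardness
by reducing from halting for \emph{$\alpha$-bounded pairs} $(\calM,d)$.
These are pairs where $d$ is written in unary and $\calM$ either halts
within $F_\alpha(d)/2$ steps or never halts.

\paragraph{Bad sequences.}
A sequence $x_1,x_2,\ldots$ over $\Gamma^*$ is \emph{$K$-controlled} if
$|x_i|\leq iK$ for all $i$. It is \emph{$n$-bad} if it has no subsequence
$x_{i_1}\sub\cdots\sub x_{i_n}$. Thus $H(n,K,p)$ is the maximal length of a
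$K$-controlled $n$-bad sequence, and it is monotonic in each argument.

\begin{fact}[Schmitz and Schnoebelen]\label{fact-length}
There is $g\in\scF_{<\omega^k}$ such that
$H(2,K,p)\leq F_{\omega^k}(g(K))$ for all $K$.
\end{fact}

This is the bound of~\cite[Proposition~5.2 and Lemma~5.1]{SS11} for the
single ordering $\Gamma^*$, with control function $2x+1$ and initial norm
$K+1$. It is expressed there in a fast-growing hierarchy with a polynomial
base function, which~\cite[Section~4]{Sch16} converts to the standard one.

The next lemma reduces coloured sequences to this case, provided that their
words avoid a common subword. Call a sequence with coloured positions
\emph{bad in each colour} if $x_i\not\sub x_j$ whenever $i<j$ have the same
colour.

\begin{lem}[Tagging lemma]\label{lem-tag}
Let $x_1,\ldots,x_\ell$ be $K$-controlled, coloured with at most $n$
colours, and bad in each colour. If every $x_i$ avoids $Z^m$, then
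\[
\ell\leq H\bigl(2,\;K+pm+n(m+1),\;p\bigr).
\]
\end{lem}
\begin{proof}
Let $q_i\in\{1,\ldots,n\}$ be the colour of $i$, and put
\[
z_q=\tta_0^{(m+1)q}\,\tta_1^{(m+1)(n-q)},\qquad y_i=x_i\,Z^m\,z_{q_i}.
\]
The sequence $(y_i)$ is $(K+pm+n(m+1))$-controlled, so it suffices to show
that it is $2$-bad.

Suppose that $y_i\sub y_j$ with $i<j$. Then
$Z^mz_{q_i}\sub x_j\,Z^mz_{q_j}$. As $x_j$ avoids $Z^m$,
Lemma~\ref{lem-basic}.a gives $z_{q_i}\sub Z^mz_{q_j}$. Counting $\tta_0$
yields $(m+1)q_i\leq m+(m+1)q_j$, hence $q_i\leq q_j$. Counting $\tta_1$
yields $q_i\geq q_j$. So $i$ and $j$ have the same colour, and
Lemma~\ref{lem-basic}.b gives $x_i\sub x_j$, a contradiction.
\end{proof}

Iterating the lemma recovers the known bound on~\eqref{eq-old}. We include
the argument because Section~\ref{sec-count} needs it uniformly in $n$.

\begin{cor}\label{cor-iter}
There is a constant $c$ such that
$H(n+1,K,p)\leq F_{\omega^k+1}(c(n+K))$ for all $n,K\geq1$.
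\end{cor}
\begin{proof}
Take a $K$-controlled $(n+1)$-bad sequence of length $\ell$. Colour each
position by the length of the longest increasing subsequence ending there.
This uses $s\leq n$ colours and is bad in each. Let $1=t_1<\cdots<t_s$ be
the positions where a new colour appears, and let $t_{s+1}=\ell+1$.

Fix $j\leq s$ and put $m=Kt_j+1$. The words at $t_1,\ldots,t_j$ have length
less than $m$, so they avoid $Z^m$ and embed in it. Every other word before
$t_{j+1}$ avoids one of them, and hence avoids $Z^m$. By
Lemma~\ref{lem-tag} and Fact~\ref{fact-length},
$t_{j+1}\leq F^c_{\omega^k}(\max(t_j,n+K))$ for a constant $c\geq1$
depending only on $p$. Therefore
$\ell\leq F^{cn}_{\omega^k}(n+K)\leq F_{\omega^k+1}(c(n+K))$.
\end{proof}

\section{Shorter solutions for $\PEP$ with partial directness}
\label{sec-short}

For an instance $(\Sigma,\Gamma,u,v,R,R')$, let $n=\mu(R)\mu(R')$, let
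$K\geq1$ bound $|u(a)|$ for $a\in\Sigma$, and put
\[
L=H\bigl(2,\;(p+3)\,n^2K,\;p\bigr).
\]

\begin{thm}\label{thm-short}
Every solvable $\PEPpcod$ or $\PEPpd$ instance has a solution of length less
than $2L$. Hence, for fixed $p\geq2$, both problems are in
$\bfF_{\omega^{p-1}}$.
\end{thm}

The complexity bound follows by exhaustive search, using
Facts~\ref{fact-length} and~\ref{fact-classes}.a. For the length bound we
fix a \emph{shortest} solution $\sigma$ of a $\PEPpcod$ instance and let
$N=|\sigma|$.

We use the terminology of~\cite{KS15}. Let $\sigma[i,j)$ be the factor of
$\sigma$ between indices $i$ and $j$, and let $u_{i,j}$ and $v_{i,j}$ be its
images. Let $\approx$ be the intersection of the syntactic congruences of
$R$ and $R'$. It has at most $n$ classes. Indices $i$ and $j$ are
\emph{congruent} if $\sigma[i,N)\approx\sigma[j,N)$.

An index $i\in\{0,\ldots,N\}$ is \emph{blue} if $u_{i,N}\sub v_{i,N}$ and
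\emph{red} otherwise. So $0$ and $N$ are blue, as is every $i$ with
$\sigma[i,N)\in R'$. The \emph{margin} of a blue $i$ is the longest suffix
$l_i$ of $u_{0,i}$ with $l_i\,u_{i,N}\sub v_{i,N}$. The \emph{margin} of a
red $i$ is the shortest prefix $r_i$ of $u_{i,N}$ whose removal leaves a
subword of $v_{i,N}$.

\begin{fact}[{Cutting and control, \cite[Section~4]{KS15}}]\label{fact-cut}
\leavevmode
\begin{description}
\item[(a)] Let $a<b$ be congruent. If both are blue with $l_a\sub l_b$, or
both are red with $r_b\sub r_a$, then $\sigma[0,a)\sigma[b,N)$ is a
solution.
\item[(b)] The blue margins, listed by increasing index, form a
$K$-controlled sequence. So do the red margins, listed by decreasing index.
\end{description}
\end{fact}

Cutting needs two comparable margins. We show that a single margin is enough
to shorten $\sigma$ if it contains $Z^{nK}$.

\begin{lem}[Shortcut lemma for blue indices]\label{lem-blue}
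If $b$ is blue, then $l_b$ avoids $Z^{nK}$.
\end{lem}
\begin{proof}
Suppose that $Z^{nK}\sub l_b$. Then $bK\geq|l_b|\geq pnK$, so $b>n$. Let
$\rho$ be a shortest word with $\rho\approx\sigma[0,b)$. Its prefixes are
pairwise inequivalent, so $|\rho|<n$. The word $\sigma'=\rho\,\sigma[b,N)$
is in $R$ and is shorter than $\sigma$.

The suffixes of $\sigma[b,N)$ that lie in $R'$ satisfy the embedding because
$\sigma$ is a solution. All remaining suffixes to be checked, including
$\sigma'$, have the form $\tau=\rho'\sigma[b,N)$ with $\rho'$ a suffix of
$\rho$. Since $|u(\rho')|\leq nK$, we have $u(\rho')\sub Z^{nK}\sub l_b$.
Thus
\[
u(\tau)\sub l_b\,u_{b,N}\sub v_{b,N}\sub v(\tau).
\]
So $\sigma'$ is a solution, contrary to the choice of $\sigma$.
\end{proof}

At a red index we cannot simply replace the rest of $\sigma$, since this
could create suffixes in $R'$ that violate the embedding. We replace only
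the part up to the next blue index.

\begin{lem}[Shortcut lemma for red indices]\label{lem-red}
If $a$ is red, then $r_a$ avoids $Z^{nK}$.
\end{lem}
\begin{proof}
Suppose that $Z^{nK}\sub r_a$, and let $b$ be the least blue index above
$a$. Since $u_{b,N}\sub v_{b,N}\sub v_{a,N}$, the margin $r_a$ is a prefix
of $u_{a,b}$. Hence $(b-a)K\geq pnK$ and $b-a>n$.

Call $\rho$ \emph{admissible} if $\rho\approx\sigma[a,b)$ and
$\rho'\sigma[b,N)\notin R'$ for every non-empty suffix $\rho'$ of $\rho$.
The word $\sigma[a,b)$ is admissible because $a,\ldots,b-1$ are red. If
$\rho_1\rho_2\rho_3$ is admissible and $\rho_2\rho_3\approx\rho_3$, then
$\rho_1\rho_3$ is admissible too. So a shortest admissible word $\rho$ has
pairwise inequivalent suffixes. It follows that $|\rho|<n$ and
$u(\rho)\sub r_a$.

The word $\sigma'=\sigma[0,a)\,\rho\,\sigma[b,N)$ is in $R$ and is shorter
than $\sigma$. We check its suffixes. Those of $\sigma[b,N)$ are inherited
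from $\sigma$. Those that start inside $\rho$ are not in $R'$, and they
differ from $\sigma'$ since $a>0$.

There remain the suffixes $\tau=\sigma[i,a)\,\rho\,\sigma[b,N)$ with $i<a$,
where $i=0$ or $\tau\in R'$. As $\tau\approx\sigma[i,N)$, the index $i$ is
blue. Take an embedding of $u_{i,N}$ in $v_{i,a}v_{a,N}$. The part sent into
$v_{a,N}$ is a proper suffix of $u_{a,N}$, because $a$ is red. By minimality
of $r_a$, that part does not overlap $r_a$. Therefore
$u_{i,a}\,r_a\sub v_{i,a}$, and
\[
u(\tau)=u_{i,a}\,u(\rho)\,u_{b,N}\sub u_{i,a}\,r_a\,v_{b,N}
\sub v_{i,a}\,v_{b,N}\sub v(\tau).
\]
Again $\sigma'$ is a shorter solution, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{thm-short}. Colour each index by
its congruence class. By Fact~\ref{fact-cut} and the minimality of $\sigma$,
the two sequences of margins are $K$-controlled and bad in each colour. By
Lemmas~\ref{lem-blue} and~\ref{lem-red}, all their words avoid $Z^{nK}$.
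Since
\[
K+pnK+n(nK+1)\leq(p+3)\,n^2K,
\]
Lemma~\ref{lem-tag} bounds the length of each sequence by $L$. Each of the
$N+1$ indices contributes to one of them, so $N+1\leq2L$.

\section{A rewrite system that tolerates losses}\label{sec-rew}

Our lower bounds follow an established plan: compute a large budget, use it
to simulate a machine, and make sure that nothing was
lost~\cite{CS08b,Sch10,KSz13}. The system below is a variant of the
cumulative ordinal codes of~\cite{CS08b,KSz13}. It needs no normal form for
codes, and each rule is a single transducer pass. Only $k$ of its letters
will be exposed to losses, which lets us encode it over $k+1$ letters.

\paragraph{Rules.}
Take letters $c_0,\ldots,c_k$. An \emph{evaluation configuration} is a
triple written $w\hd{m}x$, with $w\in\{c_1,\ldots,c_k\}^*$,
$m\in\mathbb N$ and $x\in\{c_0,\ldots,c_k\}^*$. The \emph{evaluation steps}
are, for $1\leq i\leq k$,
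\begin{align*}
w\hd{m}c_i\,x&\to w\,c_i\hd{m}x,\tag{$\Ev_1$}\\
\hd{m}c_0\,x&\to\hd{m+1}x,\tag{$\Ev_2$}\\
w\,c_i\hd{m}c_0\,x&\to w\hd{0}c_{i-1}^{2m+1}c_0c_0c_i\,x.\tag{$\Ev_3$}
\end{align*}
Exactly one step applies to a configuration unless its right part is empty.
We let $I_d=\hd{0}c_k^{d+1}c_0c_0$.

Fix a deterministic Minsky machine $\calM$ with $h$ counters, initial state
$q_0$ and halting state $q_f$. A \emph{machine configuration} has the form
$w\hd{q;m_0,\ldots,m_{h+1}}$, with $w$ as before and $q$ a state. The
registers $m_1,\ldots,m_h$ are the counters, $m_0$ is a \emph{budget} and
$m_{h+1}$ is a \emph{clock}. The \emph{simulation steps} are
\begin{align*}
w\hd{m}&\to w\hd{q_0;m,0,\ldots,0},\tag{$\Si_1$}\\
w\hd{q;m_0,\ldots,m_{h+1}}&\to w\hd{q';m'_0,\ldots,m'_{h+1}},\tag{$\Si_2$}\\
w\hd{q_f;m_0,\ldots,m_{h+1}}&\to w\hd{m_0+\cdots+m_{h+1}}.\tag{$\Si_3$}
\end{align*}
In $\Si_2$ the state and counters make one step of $\calM$, the clock
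increases by one, and $m'_0\geq0$ is chosen to keep the sum of the registers
unchanged. Such a step takes at most two units from the budget.

\paragraph{Losses.}
We identify the two kinds of configurations with the words
\[
\lend\,w\,\langle\,c_0^m\,\rangle\,x\,\rend
\qquad\text{and}\qquad
\lend\,w\,q\,c_0^{m_0}\,\#\,c_0^{m_1}\,\#\cdots\#\,c_0^{m_{h+1}}\,\rangle\,\rend.
\]
The letters $c_0,\ldots,c_{k-1}$ are \emph{data letters}. All other symbols,
\emph{including $c_k$}, are \emph{markers}. Rule $\Si_1$ adds $h+1$ markers,
rule $\Si_3$ removes $h+1$, and the other rules preserve their number.

Write $C\preceq D$ if $C$ is obtained from $D$ by deleting data letters.
Then $C$ and $D$ are configurations of the same kind, have the same state if
any, and compare componentwise. A \emph{lossy cycle} is a sequence of pairs
of configurations $(C_j,D_j)$, indexed modulo some $\ell\geq1$, such that
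$C_{j+1}\preceq D_j$ for all $j$ and each pair is an evaluation step, a
reversed evaluation step or a simulation step.

\begin{prop}\label{prop-rew}
There is a map $\Phi$ from configurations to $\mathbb N$, with
$\Phi(w\hd m)=m$, such that:
\begin{description}
\item[(a)] every step preserves $\Phi$, and $C\preceq D$ implies
$\Phi(C)\leq\Phi(D)$;
\item[(b)] evaluation steps lead from $I_d$ to some $w\hd m$, and
$m=\Phi(I_d)\geq F_{\omega^k}(d)$;
\item[(c)] no lossy cycle consists only of forward evaluation steps;
\item[(d)] if some lossy cycle contains a simulation step, then $\calM$
halts.
\end{description}
\end{prop}

We start with (c). For $y\in\{c_0,\ldots,c_k\}^*$, let $\beta(y)$ be the
ordinal sum, from left to right, of $\omega^{i-1}$ for each letter $c_i$ of
$y$ with $i\geq1$. Ordinal addition is monotonic in both arguments, so
$y\sub y'$ implies $\beta(y)\leq\beta(y')$. Define the \emph{rank} of
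$w\hd mx$ as the pair
\[
\Bigl(\;\bigoplus_{yc_0\text{ prefix of }x}\omega^{\beta(wy)},\;\;|x|\;\Bigr),
\]
ordered lexicographically, where $\oplus$ is the natural sum. Deleting
letters increases neither component.

Every evaluation step decreases the rank. Rule $\Ev_1$ keeps the sum and
shortens $x$. Rule $\Ev_2$ removes a summand. Rule $\Ev_3$ replaces the
summand $\omega^{\beta(wc_i)}$ by finitely many smaller powers of $\omega$.
It leaves the other summands unchanged, since
$\beta(c_{i-1}^{2m+1}c_0c_0c_i)=\beta(c_i)$. This proves (c), and shows that
evaluation terminates. Note also that evaluation preserves $\beta(wx)$.

Let $\Phi$ of an evaluation configuration be the value of $m$ when its
evaluation ends. Let $\Phi$ of a machine configuration be the sum of its
registers. All steps then preserve $\Phi$.

To study monotonicity, write $T(w,m)=(w',m')$ when $w\hd mc_0$ evaluates to
$w'\hd{m'}$. Then $\beta(w')=\beta(w)$. Put $(w,m)\cdot c_i=(wc_i,m)$. The
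result of evaluating $w\hd mx$ is obtained from $(w,m)$ by reading $x$,
applying $T$ for each $c_0$ and appending each other letter. Consequently
\[
T(\eps,m)=(\eps,m+1),\qquad T(wc_i,m)=T\bigl(A_i(w,m)\bigr)\cdot c_i,
\]
where
\[
A_1(w,m)=T^{2m+2}(w,0),\qquad
A_i(w,m)=T(w\,c_{i-1}^{2m+1},0)\quad(i\geq2).
\]
Every call to $T$ in the expression for $T(wc_i,m)$ has a word with
$\beta$-value below $\beta(wc_i)$. We can therefore reason by induction on
$\beta$. Order pairs by $\sub$ on words and $\leq$ on numbers. Call a word
\emph{sorted} if the indices of its letters are non-increasing.

\begin{lem}\label{lem-T}\leavevmode
\begin{description}
\item[(i)] $T(w,m)\geq(w,\,m+|w|+1)$.
\item[(ii)] $T$ is monotonic.
\item[(iii)] If $w$ is sorted, then $T(w,m)\geq(w,F_{\beta(w)}(m))$.
\end{description}
\end{lem}
\begin{proof}
In each induction the case of the empty word is clear.

(i) The induction hypothesis gives $A_i(w,m)\geq(w,m+1)$ for every $i$. One
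more application gives $T(A_i(w,m))\geq(w,m+|w|+2)$. Appending $c_i$ proves
the claim for $wc_i$.

(ii) Let $(w,m)\leq(zc_i,m')$. We use induction on the $\beta$-value of the
larger word. If $w\sub z$, then $(w,m)\leq A_i(z,m')$ by the proof of (i),
so
\[
T(w,m)\leq T(A_i(z,m'))\leq T(zc_i,m').
\]
Otherwise $w=w_0c_i$ with $w_0\sub z$. The induction hypothesis gives
$A_i(w_0,m)\leq A_i(z,m')$. For $i=1$ this also uses (i), to account for the
additional iterations on the right. Now apply $T$, using the induction
hypothesis again, and append $c_i$.

(iii) Let $wc_i$ be sorted. If $i=1$, then
$T(wc_1,m)=T^{2m+3}(w,0)\cdot c_1$. By (i), the first $m+2$ iterations reach
a pair above $(w,m)$. By (ii) and the induction hypothesis, the other $m+1$
reach a pair above $(w,F_{\beta(w)}^{m+1}(m))=(w,F_{\beta(wc_1)}(m))$.

If $i\geq2$, the word $z=wc_{i-1}^{m+1}$ is sorted, and $A_i(w,m)\geq(z,m)$
by (i). Hence $T(A_i(w,m))\geq(z,F_{\beta(z)}(m))$. Finally
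$F_{\beta(z)}(m)=F_{\beta(wc_i)}(m)$, by the definition of $F$ at limit
ordinals.
\end{proof}

Both $T$ and appending a letter are monotonic and never decrease a pair. So
$\Phi(w\hd mx)$ is monotonic in $w$, $m$ and $x$. Monotonicity on machine
configurations is clear, and (a) follows. For (b), Lemma~\ref{lem-T} gives
\[
T^2(c_k^{d+1},0)\geq T(c_k^{d+1},d)
\geq\bigl(c_k^{d+1},F_{\omega^{k-1}\cdot(d+1)}(d)\bigr)
=\bigl(c_k^{d+1},F_{\omega^k}(d)\bigr).
\]

For (d), note that $\Phi$ is constant on a lossy cycle, by (a). So whenever
$D_j$ is a machine configuration, $C_{j+1}$ has the same state and the same
registers. The cycle cannot consist only of $\Si_2$ steps, since these
increase the clock. If it contains a simulation step, it thus visits both
kinds of configurations. It then contains a step $\Si_1$, followed by zero
or more steps $\Si_2$, followed by $\Si_3$. These form an exact halting run
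of $\calM$. This completes the proof of Proposition~\ref{prop-rew}.

\section{Hardness of $\PEP$ over $p$ letters}\label{sec-hard}

\begin{thm}\label{thm-complete}
For every fixed $p\geq2$, the problems $\PEP$, $\PEPd$, $\PEPpd$ and
$\PEPpcod$ are $\bfF_{\omega^{p-1}}$-complete.
\end{thm}

Membership is Theorem~\ref{thm-short}. For hardness, take an
$\omega^k$-bounded pair $(\calM,d)$. We build a $\PEP$ instance that has a
direct solution if $\calM$ halts, and no solution at all otherwise. This
covers the four problems at once.

\paragraph{The encoding.}
Let $B_e=(\tta_0\cdots\tta_{k-1})^e\,\tta_k$. Number the markers
$z_0,\ldots,z_s$ and define a morphism $\chi$ into $\Gamma^*$ by
\[
\chi(z_j)=B_2\,B_2\,B_{3+j}\,B_3\,B_{3+s-j}\,B_2\,B_2,
\qquad
\chi(c_i)=\tta_i^{\Lambda}\quad(i<k).
\]
All marker codes have the same length, and we let $\Lambda$ be that length
plus one.

A \emph{cell} is a word $gz$, where $g$ consists of data letters and $z$ is
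a marker. Every configuration is a product of cells. Cutting $\chi(gz)$
after each $\tta_k$ gives seven \emph{blocks}, the first of which is
$\chi(g)B_2$.

\begin{lem}\label{lem-cell}
Let $gz$ and $g'z'$ be cells. If the first, third and fifth blocks of
$\chi(gz)$ embed in the corresponding blocks of $\chi(g'z')$, then $z=z'$
and $g\sub g'$.
\end{lem}
\begin{proof}
Let $z=z_j$ and $z'=z_{j'}$. The third blocks give $j\leq j'$ and the fifth
give $j\geq j'$. The first blocks give $\chi(g)\sub\chi(g')$, by
Lemma~\ref{lem-basic}.b. In such an embedding, the images of the positions
$1,\Lambda+1,2\Lambda+1,\ldots$ are at least $\Lambda$ apart. They lie in
the codes of distinct positions of $g'$, which shows that $g\sub g'$.
\end{proof}

\paragraph{The instance.}
We describe instances by finite automata whose edges carry pairs
$\binom xy$ of words. Such an edge \emph{reads} $x$ and \emph{writes} $y$.
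Once the labels are encoded over $\Gamma$, we let $\Sigma$ be the set of
edges and $R$ the set of accepting paths. The morphisms $u$ and $v$ return
the words read and written, respectively.

A \emph{gadget} is a simple path, some of whose interior states carry loops.
We write it as a product in which a star stands for the loops at one state.
Let $X$, $W$ and $Y$ be the stars of the \emph{copy loops} $\binom cc$, with
$c$ ranging over $\{c_0,\ldots,c_k\}$, $\{c_1,\ldots,c_k\}$ and $\{c_0\}$
respectively. The steps of Section~\ref{sec-rew} are exactly the pairs read
and written by the following gadgets:
\begin{align*}
\Ev_1:\quad&\binom{\lend}{\lend}W\binom{\langle}{c_i\langle}Y
  \binom{\rangle c_i}{\rangle}X\binom{\rend}{\rend},\\
\Ev_2:\quad&\binom{\lend\langle}{\lend\langle}Y
  \binom{\rangle c_0}{c_0\rangle}X\binom{\rend}{\rend},\\
\Ev_3:\quad&\binom{\lend}{\lend}W\binom{c_i\langle}{\langle\,\rangle}
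  \binom{c_0}{c_{i-1}^2}^{\!*}
  \binom{\rangle c_0}{c_{i-1}c_0c_0c_i}X\binom{\rend}{\rend},\\
\Si_1:\quad&\binom{\lend}{\lend}W\binom{\langle}{q_0}Y
  \binom{\rangle\rend}{\#^{h+1}\rangle\rend},\\
\Si_2:\quad&\binom{\lend}{\lend}W\binom{q\,c_0^{e_0}}{q'c_0^{e'_0}}Y\;
  \prod_{j=1}^{h+1}\left[\binom{\#c_0^{e_j}}{\#c_0^{e'_j}}Y\right]
  \binom{\rangle\rend}{\rangle\rend},\\
\Si_3:\quad&\binom{\lend}{\lend}W\binom{q_f}{\langle}Y
  \left[\binom{\#}{\eps}Y\right]^{h+1}\binom{\rangle\rend}{\rangle\rend}.
\end{align*}
There is one $\Ev_1$ and one $\Ev_3$ gadget for each $1\leq i\leq k$. There
is one $\Si_2$ gadget for each increment, decrement or successful zero test
of $\calM$. In it, $e'_j-e_j$ is the change of register $j$, with
$\min(e_j,e'_j)=0$, and $Y$ is omitted for a counter tested for zero.

We connect gadgets at their end states, called \emph{hubs}. One traversal of
a gadget is a \emph{round}. Let $\Ev$ be the union of the evaluation
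gadgets, and let $\Ev^{-1}$ be the same with reading and writing exchanged.
Our instance is
\[
\binom{\eps}{I_d}\;\Ev^*\;\Si_1\,\Si_2^*\,\Si_3\;(\Ev^{-1})^*\;
\binom{I_d}{\eps},
\]
with all labels encoded by $\chi$.

Suppose that $\calM$ halts. Evaluate $I_d$ to $w\hd m$. Since
$m\geq F_{\omega^k}(d)$, the budget suffices to simulate the halting run,
and $\Si_3$ returns to $w\hd m$. Then undo the evaluation. On the resulting
path, the first round reads nothing and each later round reads what the
previous one wrote. So the path is a direct solution.

Conversely, take any solution, and let $(C_1,D_1),\ldots,(C_\ell,D_\ell)$ be
its rounds other than the first and last. Then
\[
\chi(C_1\cdots C_\ell\,I_d)\sub\chi(I_d\,D_1\cdots D_\ell).
\]
The path uses $\Si_1$ and $\Si_3$ once each, so both sides encode the same
number of markers. They therefore have the same number of letters $\tta_k$,
and the embedding sends the $j$th block into the $j$th block for every $j$.
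Apply Lemma~\ref{lem-cell} to each cell and cut after each $\rend$. This
gives
\begin{equation}\label{eq-cycle}
C_1\preceq I_d\preceq D_\ell,\qquad C_{j+1}\preceq D_j\quad(1\leq j<\ell).
\end{equation}
We have a lossy cycle containing a simulation step, so $\calM$ halts by
Proposition~\ref{prop-rew}.d. This proves Theorem~\ref{thm-complete}.

\begin{rem}
The construction also bounds solution lengths from below. Fix a machine that
halts immediately. Then $\Sigma$ and $R$ do not depend on $d$, the instance
is solvable, and $K=O(d)$. By~\eqref{eq-cycle}, every configuration of a
solution has $\Phi$-value $\Phi(I_d)$, so the $\Si_1$ round takes at least
$F_{\omega^{p-1}}(d)$ edges. Thus the level $\omega^{p-1}$ of
Theorem~\ref{thm-short} is needed even for one fixed language $R$.
\end{rem}

\section{Counting solutions is harder}\label{sec-count}

\begin{thm}\label{thm-count}
For every fixed $p\geq2$, and for each of $\PEP$, $\PEPd$, $\PEPpd$ and
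$\PEPpcod$, deciding whether an instance has infinitely many solutions is
$\bfF_{\omega^{p-1}+1}$-complete.
\end{thm}

Both halves of the proof use the iteration lemmas of Karandikar and
Schnoebelen, in the following form.

\begin{fact}[{\cite[Section~5]{KS15}}]\label{fact-pump}
Let $n=\mu(R)\mu(R')$, and let $K'\geq1$ bound $|v(a)|$ for $a\in\Sigma$.
Every solution longer than $2H(n+1,K',p)$ factors as $\sigma_1\tau\sigma_2$,
with $\tau\neq\eps$, so that $\sigma_1\tau^m\sigma_2$ is a solution for all
$m\geq1$.
\end{fact}

\paragraph{Membership.}
Let $M=F_{\omega^k+1}(c(n+K'))$, as in Corollary~\ref{cor-iter}. By
Fact~\ref{fact-pump}, there are infinitely many solutions if and only if the
instance is solvable with $R$ replaced by $R\cap\Sigma^{2M+1}\Sigma^*$. The
syntactic congruence of this language has index at most $(2M+2)\mu(R)$.
Theorem~\ref{thm-short} and Fact~\ref{fact-length} limit the search to words
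of length at most $f(M+K)$, for some $f\in\scF_{\omega^k}$. Since
$\scF_{\omega^k}=\scF_{<\omega^k+1}$, Fact~\ref{fact-classes}.a puts the
problem in $\bfF_{\omega^k+1}$. This reduction to solvability is the one
of~\cite{KS15}. With the bound~\eqref{eq-old} it would apply
$F_{\omega^k+1}$ twice.

\paragraph{The instance for hardness.}
Take an $(\omega^k+1)$-bounded pair $(\calM,d)$. We build an instance with
infinitely many direct solutions if $\calM$ halts, and finitely many $\PEP$
solutions otherwise. It runs $d+1$ evaluations in succession, and then
repeats the simulation without ever increasing the total of the registers.
Repeating a simulation until losses cease is an idea of Mayr~\cite{May03}.

The gadget
\[
\Conv:\quad\binom{\eps}{\lend\langle\,\rangle c_k}\binom{c_0}{c_k}^{\!*}
\binom{\eps}{c_0c_0\rend}
\]
reads $c_0^m$ and writes $I_m$. Consider the automaton
\[
\binom{\eps}{I_d}\;(\Ev^*\,\Conv)^d\;\Ev^*\;\Si_1\;
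(\Si_2\cup\Si_3\Si_1)^*,
\]
in which every state is accepting.

If we encoded it by $\chi$, a copy loop could read its own output forever.
To prevent this without adding letters, we rotate the alphabet in each
round. Let $\pi(\tta_i)=\tta_{(i+1)\bmod p}$ and
$\chi_\varphi=\pi^\varphi\circ\chi$. We add to the states a \emph{phase}
$\varphi\in\mathbb Z/p\mathbb Z$, initially $0$. A round that starts in
phase $\varphi$ encodes what it reads by $\chi_\varphi$, encodes what it
writes by $\chi_{\varphi+1}$, and ends in phase $\varphi+1$. This defines
our instance.

Suppose that $\calM$ halts. Run each evaluation to its end $w\hd m$, and let
the following $\Conv$ round read $c_0^m$. By Proposition~\ref{prop-rew}.b,
the last evaluation ends with
\[
m\geq F_{\omega^k}^{d+1}(d)=F_{\omega^k+1}(d).
\]
The halting run can then be simulated any number of times. Each round after
the first reads a subword of what the previous round wrote, in the same
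encoding. So we obtain infinitely many direct solutions.

\medskip
Conversely, suppose that there are infinitely many $\PEP$ solutions.
Fact~\ref{fact-pump} gives a non-empty closed path $\tau$ and words
$x,y,x',y'$ such that $U=u(\tau)$ and $V=v(\tau)$ satisfy
\begin{equation}\label{eq-pump}
x\,U^m\,y\sub x'\,V^m\,y'\qquad\text{for all }m\geq1.
\end{equation}
We shall extract a lossy cycle from $\tau$.

\begin{lem}\label{lem-hub}
The path $\tau$ visits a hub.
\end{lem}
\begin{proof}
By~\eqref{eq-pump}, $|U|_a\leq|V|_a$ for every $a\in\Gamma$. If $\tau$
visits no hub, it consists of loops at one interior state, in some phase
$\varphi$. There are three cases.

For the loop of $\Conv$, the choice of $\Lambda$ gives $|U|>|V|$, which is
impossible.

For a loop $\binom{c_0}{c_{i-1}^2}$, the word $U$ is a non-empty power of
$\pi^\varphi(\tta_0)$, and $V$ is a power of $\pi^\varphi(\tta_i)$. These
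letters differ since $1\leq i\leq k$, so this case is impossible too.

For copy loops, $U=\chi_\varphi(g)$ for some $g\neq\eps$, and $V=\pi(U)$. As
$\pi$ is a single cycle, the inequalities force all letters to be equally
frequent in $U$, and hence in $\chi(g)$. But if $g$ has $j>0$ markers, then
$\tta_k$ occurs $7j$ times in $\chi(g)$ and every other letter at least
$14j$ times. If $g$ has no marker, then $\tta_k$ does not occur and some
other letter does.
\end{proof}

Replacing $\tau$ by a cyclic shift preserves~\eqref{eq-pump}, for suitable
$x,y,x',y'$. So we may assume that $\tau$ consists of $\ell\geq1$ complete
rounds $(C_j,D_j)$, which we index modulo $\ell$. By the shape of the
automaton, either all of them are evaluation steps, or all are simulation
steps with as many $\Si_1$ as $\Si_3$. In both cases $U$ and $V$ encode the
same number of markers.

\begin{lem}[Alignment lemma]\label{lem-align}
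There is an integer $e$ such that $C_j\preceq D_{j+e}$ for all $j$.
\end{lem}
\begin{proof}
Cut each encoded configuration $\chi_\varphi(C)$ into blocks, after each
$\pi^\varphi(\tta_k)$. This gives $U=P_1\cdots P_t$ and $V=Q_1\cdots Q_t$,
with the same $t$, a positive multiple of $7$. Extend both sequences of
blocks periodically to all integer indices. In every block, \emph{the last
letter occurs exactly once and every other letter of $\Gamma$ occurs at
least twice}. In particular, blocks are arches in the sense of
H\'ebrard~\cite{Heb91}.

We first find a constant offset between the two sequences. Fix $m$ and an
embedding as in~\eqref{eq-pump}. The blocks of $U^m$ sent entirely into
$V^m$ form an interval $J$ of at least $tm-|x'y'|$ indices. For $j\in J$,
let $\theta(j)$ be the number of blocks of $V^m$ that end at or before the
image of the last letter of $P_j$.

The map $\theta$ is strictly increasing. Indeed, if
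$\theta(j-1)=\theta(j)=i$, then $P_j$ embeds in $Q_{i+1}$ without its last
letter. That word misses a letter of $\Gamma$, whereas $P_j$ does not. Since
$0\leq\theta\leq tm$, at most $|x'y'|+1$ increments of $\theta$ exceed one.
For large $m$, there are thus $t+1$ consecutive indices on which
$\theta(j)=j+\delta$ for a constant $\delta$. The last $t$ of them satisfy
\begin{equation}\label{eq-offset}
P_j\sub Q_{j+\delta}\,Q^-_{j+\delta+1},
\end{equation}
where $Q^-$ is $Q$ without its last letter. By periodicity,
\eqref{eq-offset} holds for all $j$.

Suppose that $Q_{j+\delta}$ is not the seventh block of its cell. Then
$Q_{j+\delta}$ and $Q_{j+\delta+1}$ end in the same letter $a$, which
therefore occurs only once on the right of~\eqref{eq-offset}. So $a$ occurs
at most once in $P_j$, and must be its last letter. It follows that
$P_j\sub Q_{j+\delta}$, and that these two blocks are encoded with the same
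power of $\pi$.

Next we show that the offset respects cells. Blocks $3$, $4$ and $5$ of a
cell are longer than $B_2$, while blocks $2$ and $6$ have the length of
$B_2$. By the previous paragraph, none of $3+\delta$, $4+\delta$, $5+\delta$
is congruent to $2$ or $6$ modulo $7$. The only three consecutive residues
with this property are $3,4,5$. Hence $7$ divides $\delta$.

So each cell of the periodic word $\cdots C_0C_1\cdots$ faces the cell of
$\cdots D_0D_1\cdots$ that lies $\delta/7$ places further. The two are
encoded with the same power of $\pi$, and their first six blocks embed one
by one. By Lemma~\ref{lem-cell}, they have the same marker and their data
words embed. The marker $\rend$ occurs exactly at the ends of
configurations, so configurations face configurations, at a constant offset
$e$.
\end{proof}

By Lemma~\ref{lem-align}, the rounds with indices
$0,-e,-2e,\ldots,-(\ell-1)e$ form a lossy cycle. By
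Proposition~\ref{prop-rew}.c they are not all evaluation steps. So they are
simulation steps, and $\calM$ halts by Proposition~\ref{prop-rew}.d. This
proves Theorem~\ref{thm-count}.

\begin{rem}
It follows that $H(n+1,K,p)$, as a function of $n$ and $K$, is bounded by no
function in $\scF_{\omega^{p-1}}$. Otherwise the membership proof above
would run within that class, contrary to Theorem~\ref{thm-count} and
Fact~\ref{fact-classes}.b. So no better estimate of~\eqref{eq-old} could
give the complexity bound of Theorem~\ref{thm-short}.
\end{rem}

\begin{cor}\label{cor-lcs}
For machines with one lossy channel and a fixed alphabet of $p\geq2$
messages, started with an empty channel, control-state reachability is
$\bfF_{\omega^{p-1}}$-complete and termination is
$\bfF_{\omega^{p-1}+1}$-complete.
\end{cor}
\begin{proof}
We use the usual correspondence with direct solutions~\cite{CS07,CS08a}.
View an edge $\binom xy$ as sending $y$ and then receiving $x$. Splitting it
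into single operations needs new states but no new messages. Conversely,
every one-channel machine is an automaton of this form.

A path can be executed from the empty channel if and only if
$u(\tau)\sub v(\tau)$ for all its prefixes $\tau$. Necessity is clear. For
sufficiency, at each reception lose only the messages ahead of the first
occurrence of the required letter. So reachability is $\PEPd$, and
Theorem~\ref{thm-complete} applies.

The same strategy executes infinite paths. By K\H{o}nig's Lemma, the machine
therefore has an infinite run if and only if there are infinitely many
direct solutions when all states are accepting. The hard instances of
Theorem~\ref{thm-count} have this form, and $\bfF_{\omega^{p-1}+1}$ is
closed under complement.
\end{proof}

\section{Concluding remarks}

In the new bound on shortest solutions, the regular constraints affect only
the control parameter of a single bad sequence. Together with the matching
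lower bound, this determines the complexity of Post embedding with partial
(co)directness for every alphabet of at least two letters. The saving comes
from shortcuts, which say nothing about long solutions, and the finiteness
question is indeed one level higher.

Corollary~\ref{cor-lcs} concerns a single channel. We have not treated
several lossy channels, or unidirectional channel systems with tests, over a
fixed message alphabet. The usual reductions from those models enlarge the
alphabet, so they do not preserve the levels obtained here.

\end{document}
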